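\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \A {\mathbb{A}}
\def \HH {\mathbb{H}}
\def \F {\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof}:}{{\hfill $\Box$}\medskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1}:}{{\hfill $\Box$}\medskip}

\title{Groups with growing context-sensitive word problem embed coarsely
in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every group whose word problem is growing context-sensitive,
or equivalently is solved by a non-deterministic Cannon's algorithm, embeds
coarsely in a real hyperbolic space, and hence in a word-hyperbolic group.
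It follows that all such groups have finite asymptotic dimension and satisfy
the Novikov conjecture. We also show that they act properly on uniformly
convex Banach spaces.
\end{abstract}

\section{Introduction}

The aim of this article is to describe the large-scale geometry of the
groups that have a Cannon's algorithm. Dehn's algorithm solves the word
problem by making length-reducing substitutions in words over the
generators, and it works for exactly the word-hyperbolic groups. In a
{\em Cannon's algorithm}, introduced by Goodman and Shapiro~\cite{GS}, the
substitutions may involve extra letters that do not represent group
elements. Holt, Rees and Shapiro~\cite{HRS} proved that a finitely generated
group has a non-deterministic Cannon's algorithm if and only if its word
problem is a {\em growing context-sensitive} language. This class includes
the groups with either of the deterministic algorithms of~\cite{GS}, and the
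Church--Rosser groups of Kambites and Otto~\cite{KO}.

The geometry of groups with context-free word problem is well understood: by
the work of Muller and Schupp~\cite{MS} and Dunwoody~\cite{Dunwoody} they
are virtually free, and so quasi-isometric to trees. For growing
context-sensitive word problems, the articles \cite{GS,HRS,KO} provide
examples and an obstruction. The examples include nilpotent groups, many
relatively hyperbolic groups, and all finitely generated subgroups of these.
The obstruction is the presence of two large commuting subsets, as in
$F_2\times\Z$. This leaves the question of how far from hyperbolic geometry
the extra letters can take a group. We answer it here.

A map $f$ from a connected graph to a metric space is a {\em coarse
embedding} if adjacent vertices have images at bounded distance and, for
each $T$, the pairs of vertices whose images are within distance $T$ are
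themselves at bounded distance. We identify a finitely generated group with
its Cayley graph, and write $\HH^n$ for real hyperbolic $n$-space.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with growing context-sensitive word
problem. Then $G$ embeds coarsely in $\HH^n$ for some $n$.
\end{theorem}

No finite presentability or other hypothesis is required. The conclusion was
known for subgroups of word-hyperbolic groups~\cite{BS}, for nilpotent
groups~\cite{Assouad}, and for groups hyperbolic relative to virtually
nilpotent subgroups~\cite{DY}, in each case by a geometric argument. We know
of no earlier result that derives it from an algorithm, or even bounds the
asymptotic dimension of a group with a deterministic Cannon's algorithm.

In Section~\ref{sec:gcs} we define what it means for a graph to have
{\em hyperbolic fillings}. Roughly, each closed path can be mapped into a
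hyperbolic space so that, for any one of its vertices, the vertices mapped
within distance $k$ of it come from a list of exponential size in $k$ that
does not depend on the path. We then prove the following.

\begin{theorem}\label{thm:fill}
The Cayley graph of a group with growing context-sensitive word problem has
hyperbolic fillings.
\end{theorem}

The fillings come from derivations in a grammar. Derivations of different
words need not be compatible, and even two visits of one path to the same
vertex may be mapped far apart. So there is no evident way to glue the
fillings together. Sections~\ref{sec:random} and~\ref{sec:embed} overcome
this difficulty by proving a local-to-global theorem, which together with
Theorem~\ref{thm:fill} gives Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:global}
A connected graph of bounded degree embeds coarsely in some $\HH^n$ if and
only if it has hyperbolic fillings.
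\end{theorem}

In Section~\ref{sec:groups} we deduce two corollaries. The first says that,
as far as coarse embeddings can detect, Cannon's algorithms reach no further
than Dehn's.

\begin{corollary}\label{cor:same}
A connected graph embeds coarsely in a group with growing context-sensitive
word problem if and only if it embeds coarsely in a word-hyperbolic group.
\end{corollary}

\begin{corollary}\label{cor:props}
Let $G$ be a finitely generated group with growing context-sensitive word
problem. Then
\begin{enumerate}
\item[(1)] $G$ has finite asymptotic dimension;
\item[(2)] $G$ is exact, and satisfies the Novikov and coarse Baum--Connes
conjectures;
\item[(3)] $G$ has a metrically proper affine isometric action on a
uniformly convex Banach space.
\end{enumerate}
\end{corollary}

Every obstruction to coarse embedding in a word-hyperbolic group, such as
those in \cite{BST,HMT,HS,Tessera}, is now also an obstruction to having a
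Cannon's algorithm. We give examples in Section~\ref{sec:groups}. There we
also explain why Theorem~\ref{thm:main} has no converse: no quasi-isometry
invariant can characterise these groups. We do not decide whether the
deterministic and non-deterministic algorithms define the same class of
groups.

Several ideas from earlier work appear in the proofs. The splicing of
derivations in Section~\ref{sec:gcs} is a crossing sequence argument of the
kind used in \cite{DW,GS,HRS}. Lower bounds for the congestion of flows were
used to construct vertex weights by Biswal, Lee and Rao~\cite{BLR}, and
Lee~\cite{Lee} studied weights that give a graph polynomial growth. The
final embedding combines Assouad's method~\cite{Assouad}, the use of the
local lemma by Krauthgamer and Lee~\cite{KL} and Bernshteyn and
Yu~\cite{BY}, and the exponential shifts of Miller, Peng and Xu~\cite{MPX}.
It uses the upper half-space in the manner of Bonk and Schramm~\cite{BS}.

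\section{Growing context-sensitive languages and hyperbolic fillings}
\label{sec:gcs}

We first fix our terminology. A {\em growing context-sensitive grammar}
consists of disjoint finite sets $N$ and $X$ of non-terminals and terminals,
a start symbol $\sigma\in N$, and finitely many productions $u\to v$. Here
$u$ and $v$ are words over $\A:=N\cup X$, the word $u$ is non-empty,
$\sigma$ does not occur in $v$, and either $u=\sigma$ or $|u|<|v|$. We write
$w\to^* w'$ if $w'$ can be obtained from $w$ by repeatedly applying
productions to subwords. The language of the grammar is
$\{w\in X^* : \sigma\to^* w\}$. The empty word is denoted by $\epsilon$.

The {\em word problem} of a group $G$ with finite semigroup generating set
$X$ is the set of words over $X$ that represent the identity. Whether it is
growing context-sensitive does not depend on $X$ (see
\cite[Section~2]{HRS}), so we take $X$ to be closed under inversion.

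In a metric space $Y$ we put
$(a\cdot b)_o=\frac12\bigl(d_Y(o,a)+d_Y(o,b)-d_Y(a,b)\bigr)$. We call $Y$
{\em hyperbolic} if it is geodesic and, for some $\delta\ge0$,
\begin{equation}\label{eq:hyp}
(a\cdot c)_o\ \ge\ \min\{(a\cdot b)_o,(b\cdot c)_o\}-\delta
\qquad\text{for all } a,b,c,o\in Y .
\end{equation}
We do not require $Y$ to be locally compact.

Let $\Lambda$ be a connected graph, which we identify with its vertex set. A
{\em gauge} on $\Lambda$ is a symmetric function
$\kappa:\Lambda\times\Lambda\to[0,\infty)$ such that
\begin{enumerate}
\item[(G1)] for some $K$, we have $|\{y:\kappa(x,y)\le k\}|\le K^{k+1}$ for
all $x$ and all $k\ge0$;
\item[(G2)] for each $k$, the pairs $x,y$ with $\kappa(x,y)\le k$ are at
bounded distance in $\Lambda$.
\end{enumerate}
We say that $\Lambda$ has {\em hyperbolic fillings} if there are a gauge
$\kappa$, a hyperbolic space $Y$ and a constant $\lambda$ with the following
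property. For every closed path $x_0,x_1,\dots,x_n=x_0$ in $\Lambda$ there
are points $\bar x_0,\bar x_1,\dots,\bar x_n=\bar x_0$ of $Y$ with
\[
d_Y(\bar x_{i-1},\bar x_i)\le\lambda
\quad\text{and}\quad
\kappa(x_i,x_j)\le d_Y(\bar x_i,\bar x_j)
\qquad\text{for all } i,j .
\]
We call these points a {\em filling} of the path. Note that $\bar x_i$
depends on the path and on $i$, and not only on the vertex $x_i$.

For the rest of this section we fix a growing context-sensitive grammar for
the word problem of $G$, and let $W$ bound the lengths of the right hand
sides of its productions. Our first task is to construct a gauge.

We work with triples $(L,M,R)$ of words over $\A$. For each $\alpha\in\A$
there are four {\em moves}, namely
\[
(L\alpha,M,R)\mapsto(L,\alpha M,R),\qquad
(L,M,\alpha R)\mapsto(L,M\alpha,R),
\]
and their inverses. A {\em run} is a finite sequence of triples that starts
with some $(L_0,\epsilon,R_0)$ satisfying $\sigma\to^*L_0R_0$, and in which
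each step either is a move or applies a production inside one of the three
words. Every triple in a run satisfies $\sigma\to^* LMR$. The
{\em transcript} of a run is the sequence of its moves, regarded as a word
over an alphabet of $4|\A|$ symbols.

\begin{lemma}\label{lem:splice}
Suppose that two runs have the same transcript and end in triples $(L,M,R)$
and $(L',M',R')$ of words over $X$. Then $M$ and $M'$ represent the same
element of $G$.
\end{lemma}

\begin{proof}
Start from the initial triple of the first run and carry out the moves of
the transcript. Before, between and after these moves, apply the productions
that the first run applies to its outer words, and those that the second run
applies to its middle word. By induction, at each move the outer words agree
with those of the first run and the middle word agrees with that of the
second, so the move can be made. We obtain a run ending in $(L,M',R)$. Hence
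$LMR$ and $LM'R$ both represent the identity.
\end{proof}

For $g\in G$, let $\tau(g)$ be the least length of the transcript of a run
that ends in a triple of words over $X$ whose middle word represents $g$.
Such a run exists: if $w$ represents $g$, start from
$(\epsilon,\epsilon,ww^{-1})$ and move $w$ into the middle. In particular
$\tau(1)=0$. By Lemma~\ref{lem:splice}, at most $(4|\A|+1)^k$ elements have
$\tau(g)\le k$. It follows that
\begin{equation}\label{eq:gauge}
\kappa(x,y):=\min\{\tau(x^{-1}y),\tau(y^{-1}x)\}
\end{equation}
is a gauge on the Cayley graph of $G$.

Now let $\sigma\to w_1\to\dots\to w_t$ be a derivation of a non-empty word.
Every step after the first increases length. We define graphs
$\Delta_1\subseteq\dots\subseteq\Delta_t$, and a simple path $P_i$ in
$\Delta_i$ labelled by $w_i$. Let $\Delta_1=P_1$ be a path labelled by
$w_1$. If $w_{i+1}$ is obtained by applying $u\to v$, attach to $\Delta_i$ a
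new {\em arc} labelled $v$, with new interior vertices, joining the ends of
the relevant subpath of $P_i$ labelled $u$. This gives $\Delta_{i+1}$, and
$P_{i+1}$ is obtained by rerouting $P_i$ along the arc. Since $|u|<|v|$,
attaching the arc does not change distances between vertices of $\Delta_i$.
We order the vertices of each $P_i$ from left to right.

\begin{lemma}\label{lem:dist}
Let $a\le b$ be vertices of $P_i$, dividing $w_i$ into the subwords $L,M,R$.
Then some run ends in $(L,M,R)$ and has at most $d_{\Delta_i}(a,b)$ moves.
\end{lemma}

\begin{proof}
If $d_{\Delta_i}(a,b)=|M|$, start from $(L,\epsilon,MR)$ and move $M$ into
the middle. This covers the case $i=1$.

Suppose that $i>1$ and $d_{\Delta_i}(a,b)<|M|$, and let $e<f$ be the ends of
the last arc. Choose a geodesic from $a$ to $b$. If $a$ is interior to the
arc, let $a'\in\{e,f\}$ be the vertex at which the geodesic, traced from
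$a$, first leaves the interior of the arc. Otherwise put $a'=a$. Define $b'$
in the same way, tracing the geodesic from $b$. If $a$ and $b$ are both
interior, then $a'=e$ and $b'=f$, because the geodesic is not the subarc
from $a$ to $b$. In every case $a'\le b'$ and $a\le b'$, both $a'$ and $b'$
lie on $P_{i-1}$ and on $P_i$, and
\[
d_{\Delta_i}(a,b)=d_{P_i}(a,a')+d_{\Delta_{i-1}}(a',b')+d_{P_i}(b',b).
\]
By induction, a run with at most $d_{\Delta_{i-1}}(a',b')$ moves ends in the
division of $w_{i-1}$ at $a'$ and $b'$. The subword replaced in the step
$w_{i-1}\to w_i$ lies within one of the three parts, so we may extend the
run by that production. Finally we use moves to shift the left division
point from $a'$ to $a$, and then the right one from $b'$ to $b$.
\end{proof}

Choose one derivation for each non-empty word in the word problem. Let $Y$
be the graph obtained from the disjoint union of the resulting graphs
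$\Delta_t$ by identifying the initial vertices of their paths $P_1$. Each
$\Delta_t$ is isometrically embedded in $Y$.

\begin{lemma}\label{lem:Y}
The graph $Y$ is hyperbolic.
\end{lemma}

\begin{proof}
Consider a non-trivial closed path in $Y$ that has no backtracking, even
cyclically. The paths $P_1$ form a tree, so our path uses an edge of an arc
in one of the graphs $\Delta_t$. Among the arcs of that graph that it uses,
take the one attached last. The path uses no other edge at an interior
vertex of this arc, and so runs along the whole of it. Replacing the arc by
the corresponding subpath labelled $u$ shortens the path, and moves it
across a circuit of length less than $2W$.

So every closed path of length $l$ can be contracted by deleting backtracks
and making at most $l$ moves across circuits of bounded length. This is a
linear isoperimetric inequality, and by Gromov's theorem a geodesic space
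with such an inequality is hyperbolic \cite[Theorem~III.H.2.9]{BH}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:fill}}
We use the gauge \eqref{eq:gauge} and the space $Y$ of Lemma~\ref{lem:Y}.
Let $x_0,\dots,x_n=x_0$ be a closed path in the Cayley graph. The case $n=0$
is trivial. Otherwise its label is the last word $w_t$ of one of the chosen
derivations. Let $\bar x_0,\dots,\bar x_{n-1}$ be the first $n$ vertices of
$P_t$, and put $\bar x_n=\bar x_0$. The ends of $P_t$ are those of $P_1$, so
consecutive points are at distance at most $W+1$. For $i\le j<n$,
Lemma~\ref{lem:dist} gives $\tau(x_i^{-1}x_j)\le d_Y(\bar x_i,\bar x_j)$,
and the index $n$ behaves as the index $0$. So these points form a filling.
\end{proofof}

\section{Random paths in graphs with hyperbolic fillings}
\label{sec:random}

In this section we extract from the fillings two inequalities that make no
reference to the space $Y$. Here and in the next section, $\Lambda$ is a
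connected graph with degrees at most $D$ that has hyperbolic fillings, with
$\kappa,K,Y,\delta,\lambda$ as above. All constants depend only on
$D,K,\delta$ and $\lambda$.

Fix $\eta>0$ with $e^{2\eta\delta}\le2$, and put
$\omega(z,z')=e^{-\eta\kappa(z,z')/2}$. Fix $p>2$ with $e^{\eta p/4}>K$, and
put $q=p/(p-1)$. By (G1) there is a constant $C_0$ with
\begin{equation}\label{eq:rows}
\sum_{z'\in\Lambda}\omega(z,z')^{p/2}\le C_0\qquad\text{for all } z .
\end{equation}

A {\em random path} is a probability distribution on a finite set of simple
paths in $\Lambda$, where a single vertex counts as a path. If $m(z)$ is the
probability that the path visits $z$, then its {\em energy} is
\[
E=\sum_{z\in\Lambda}m(z)^q .
\]
We shall prove the following.

\begin{proposition}\label{prop:energy}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(1)] A random path whose two endpoints are independent and identically
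distributed has energy at least $c$.
\item[(2)] A random path with fixed endpoints $x$ and $y$ has energy at
least $c\,\kappa(x,y)^{1/2}$.
\end{enumerate}
\end{proposition}

The first lemma is a form of the chain inequality used to construct visual
metrics; compare \cite[Section~III.H.3]{BH}.

\begin{lemma}\label{lem:chain}
Let $y_0,\dots,y_n$ be points of $Y$ with $d_Y(y_{i-1},y_i)\le\lambda$, and
suppose that $(y_0\cdot y_n)_o\le2\delta$. Then
$\sum_{i=0}^n e^{-\eta d_Y(o,y_i)}\ge c_0$, where
$c_0:=\frac14e^{-\eta\lambda}$.
\end{lemma}

\begin{proof}
Put $h(a,b)=e^{-\eta(a\cdot b)_o}$, so that $h(y_0,y_n)\ge\frac12$. If $n=0$
then the sum equals $h(y_0,y_0)$, so suppose that $n\ge1$. By
\eqref{eq:hyp}, for a chain of at most three steps, the value of $h$ on its
ends is at most twice the largest value on a step.

We claim that $h(y_0,y_n)\le2S$, where $S=\sum_{i=1}^nh(y_{i-1},y_i)$.
Choose $i$ such that the terms before the $i$-th, and the terms after it,
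each sum to at most $S/2$. By induction on $n$, we have
$h(y_0,y_{i-1})\le S$ if $i>1$, and $h(y_i,y_n)\le S$ if $i<n$. Also
$h(y_{i-1},y_i)\le S$, and the claim follows. So $S\ge\frac14$. It remains
to note that $(y_{i-1}\cdot y_i)_o\ge d_Y(o,y_i)-\lambda$.
\end{proof}

For simple paths $\gamma$ and $\gamma'$ in $\Lambda$, put
$I(\gamma,\gamma')=\sum_{z\in\gamma}\sum_{z'\in\gamma'}\omega(z,z')$.

\begin{lemma}\label{lem:interact}
There is a constant $c_1>0$ with the following properties.
\begin{enumerate}
\item[(1)] If $\gamma_1,\dots,\gamma_4$ are simple paths whose concatenation
is closed, then $I(\gamma_1,\gamma_3)+I(\gamma_2,\gamma_4)\ge c_1$.
\item[(2)] If $\gamma$ and $\gamma'$ are simple paths from $x$ to $y$, then
$I(\gamma,\gamma')\ge c_1\max\{1,\kappa(x,y)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fill the closed path, and let $a_i\in Y$ correspond to the start of
$\gamma_i$. For $o$ on a geodesic $[a_1,a_2]$ we have $(a_1\cdot a_2)_o=0$.
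So by \eqref{eq:hyp} one of $(a_2\cdot a_3)_o$, $(a_3\cdot a_4)_o$,
$(a_4\cdot a_1)_o$ is at most $2\delta$. If $(a_3\cdot a_4)_o>2\delta$ for
all such $o$, then the geodesic is covered by the two closed sets on which
$(a_4\cdot a_1)_o\le2\delta$ and $(a_2\cdot a_3)_o\le2\delta$. These contain
$a_1$ and $a_2$ respectively, and so they meet.

In either case there is a point $o$ for which Lemma~\ref{lem:chain} applies
to each of two opposite sides. For $x_i$ on one of these sides and $x_j$ on
the other,
\[
\omega(x_i,x_j)\ge e^{-\eta d_Y(\bar x_i,\bar x_j)/2}
\ge e^{-\eta d_Y(o,\bar x_i)}e^{-\eta d_Y(o,\bar x_j)} .
\]
Summing over $i$ and $j$ shows that $I\ge c_0^2$ for this pair of sides.

(2) Fill the closed path formed by $\gamma$ and the reverse of $\gamma'$.
Let $a,a'\in Y$ correspond to the common ends, so that
$L:=d_Y(a,a')\ge\kappa(x,y)$. For integers $0\le k\le L$, let $o_k$ be the
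point at distance $k$ from $a$ on a geodesic $[a,a']$. For any $u,u'\in Y$
we have $d_Y(o_k,u)\ge|k-d_Y(a,u)|$, and therefore
\[
\sum_k e^{-\eta d_Y(o_k,u)}e^{-\eta d_Y(o_k,u')}
\le e^{-\eta d_Y(u,u')/2}\sum_k e^{-\eta d_Y(o_k,u)/2}
\le C'e^{-\eta d_Y(u,u')/2},
\]
where $C'=2/(1-e^{-\eta/2})$. Sum this with $u$ and $u'$ running over the
points of the filling that correspond to $\gamma$ and $\gamma'$
respectively. Applying Lemma~\ref{lem:chain} at each $o_k$ gives
$c_0^2(\lfloor L\rfloor+1)\le C'I(\gamma,\gamma')$.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:energy}}
Let $\gamma$ and $\gamma'$ be independent copies of a random path of energy
$E$. The expected value of $I(\gamma,\gamma')$ is
$\sum_{z,z'}m(z)m(z')\omega(z,z')$. By H\"older's inequality this is at most
\[
\Bigl(\sum_{z,z'}m(z)^qm(z')^q\Bigr)^{1-2/p}
\Bigl(\sum_{z,z'}m(z)^{q/2}m(z')^{q/2}\omega(z,z')^{p/2}\Bigr)^{2/p}.
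\]
The first sum is $E^2$. The second is at most $C_0E$, by \eqref{eq:rows},
the symmetry of $\omega$ and the inequality $ab\le(a^2+b^2)/2$. So the
expected value of $I(\gamma,\gamma')$ is at most $C_0^{2/p}E^{2/q}$. Part
(2) now follows from Lemma~\ref{lem:interact}(2), since $q>1$.

For (1), choose $x_1,\dots,x_4$ independently from the distribution of the
endpoints, and put $x_5=x_1$. Given these, choose $\gamma_1,\dots,\gamma_4$
independently, where $\gamma_i$ is our random path conditioned to run from
$x_i$ to $x_{i+1}$. Then $\gamma_1$ and $\gamma_3$ are independent copies of
the original random path, and so are $\gamma_2$ and $\gamma_4$. Taking
expectations in Lemma~\ref{lem:interact}(1) gives
$c_1\le2C_0^{2/p}E^{2/q}$.
\end{proofof}

\section{Graphs that embed coarsely in hyperbolic space}
\label{sec:embed}

We now prove Theorem~\ref{thm:global}. We shall map each finite connected
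subgraph $\Theta$ of $\Lambda$ into the upper half-space, with constants
that do not depend on $\Theta$, and then pass to a limit. We first choose
the heights of the vertices, and afterwards their horizontal positions.
Assume that $\Theta$ has at least two vertices.

Given a {\em weight} $\phi:\Theta\to(0,\infty)$, define the $\phi$-length of
a path to be the sum of the weights of its vertices. Let $\ell(x,y)$ be the
least $\phi$-length of a path in $\Theta$ from $x$ to $y$. Then $\ell$ is
symmetric and satisfies the triangle inequality, and $\ell(x,x)=\phi(x)$.
Put
\[
\rho(x,y)=\frac{\ell(x,y)}{\min\{\phi(x),\phi(y)\}},\qquad
\nu(R)=\max_{x\in\Theta}\,|\{y:\rho(x,y)\le R\}|\quad(R\ge1).
\]
Note that $\rho(x,x)=1$ and $\phi(x)/\phi(y)\le\rho(x,y)$.

\begin{proposition}\label{prop:weight}
There is a constant $C$ such that every $\Theta$ has a weight $\phi$
satisfying
\begin{enumerate}
\item[(1)] $\phi(x)\le C\phi(y)$ whenever $x$ and $y$ are adjacent;
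\item[(2)] $\nu(R)\le CR^{p+3}$ for all $R\ge1$;
\item[(3)] $\kappa(x,y)\le C\rho(x,y)^C$ for all $x,y\in\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The idea is to let each vertex send traffic to nearby vertices along
$\phi$-shortest paths, and to arrange that $\phi^p$ is stationary for the
resulting Markov chain. A crowded neighbourhood then produces a random path
of small energy, contrary to Proposition~\ref{prop:energy}.

{\em Step 1: a fixed point.}
Let $\mathcal M$ be the set of probability distributions $\mu$ on $\Theta$
such that $\mu(x)\le2D\mu(y)$ whenever $x$ and $y$ are adjacent. Let $\Pi$
be the set of families $\pi=(\pi_{xy})_{x,y\in\Theta}$, where $\pi_{xy}$ is
a probability distribution on the simple paths in $\Theta$ from $x$ to $y$.
Both sets are non-empty, compact and convex. Since $\Theta$ is connected,
every $\mu\in\mathcal M$ is strictly positive. We associate with $\mu$ the
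weight $\phi=\mu^{1/p}$. Then $\ell$ and $\rho$ depend continuously on
$\mu$.

Let $\chi(t)=\min\{1,\max\{0,2-t\}\}$, and put
\[
Q(x,y)=\sum_{k\ge0}2^{-k-1}
\frac{\chi(2^{-k}\rho(x,y))}{\sum_{y'}\chi(2^{-k}\rho(x,y'))} .
\]
The denominators are at least $1$, because $\rho(x,x)=1$. So $Q$ is a
stochastic matrix that depends continuously on $\mu$. Considering the term
with $R\le2^k<2R$, we see that
\begin{equation}\label{eq:Q}
Q(x,y)\ge\frac1{4R\,\nu(4R)}\qquad\text{whenever }\rho(x,y)\le R .
\end{equation}

For $(\mu,\pi)\in\mathcal M\times\Pi$, define a Markov chain $T_{\mu,\pi}$
on $\Theta$ as follows. From $x$, with probability $\frac12$ move to a
uniformly chosen neighbour. Otherwise choose $y$ according to $Q(x,\cdot)$,
choose a path according to $\pi_{xy}$, and move to a vertex $z$ of that path
chosen with probability proportional to $\phi(z)$. The transition
probabilities are continuous in $(\mu,\pi)$. They are at least $1/(2D)$
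between adjacent vertices, so every stationary distribution lies in
$\mathcal M$.

Assign to $(\mu,\pi)$ the set of pairs $(\mu',\pi')\in\mathcal M\times\Pi$
such that $\mu'$ is stationary for $T_{\mu,\pi}$, and each $\pi'_{xy}$ is
supported on paths of least $\mu^{1/p}$-length. These sets are non-empty and
convex, and the assignment has closed graph. By Kakutani's fixed point
theorem~\cite{Kakutani}, some $(\mu,\pi)$ belongs to the set assigned to it.
We fix such a pair, and its weight $\phi$. Property (1) holds because
$\mu\in\mathcal M$.

{\em Step 2: an upper bound for energy.}
Let $m_{xy}(z)$ be the probability that a path chosen according to
$\pi_{xy}$ visits $z$. Such a path has $\phi$-length $\ell(x,y)$. So
stationarity gives, for every $z$,
\begin{equation}\label{eq:stat}
\sum_{x,y}\phi(x)^p\,Q(x,y)\,m_{xy}(z)\,\frac{\phi(z)}{\ell(x,y)}
\ \le\ 2\phi(z)^p .
\end{equation}

Let $s>0$ and $R\ge1$, and let $\Omega$ be a non-empty set of pairs $(x,y)$,
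each satisfying $\rho(x,y)\le R$ and $s\le\phi(x)\le2s$. Form a random path
by choosing $(x,y)$ uniformly from $\Omega$, and then a path according to
$\pi_{xy}$. Let $m(z)$ be its visiting probabilities and $E$ its energy.
Every pair in $\Omega$ has $\ell(x,y)\le2Rs$. So \eqref{eq:Q} and
\eqref{eq:stat} give
\[
m(z)\le\frac{16R^2\nu(4R)}{|\Omega|}\Bigl(\frac{\phi(z)}s\Bigr)^{p-1}.
\]
Also $\sum_zm(z)\phi(z)$ is the expected $\phi$-length of the path, and so
is at most $2Rs$. Since $m(z)^q=m(z)\,m(z)^{1/(p-1)}$, we obtain
$E\le2R\,(16R^2\nu(4R)/|\Omega|)^{1/(p-1)}$. That is,
\begin{equation}\label{eq:upper}
|\Omega|\,E^{p-1}\le2^{p+3}R^{p+1}\nu(4R).
\end{equation}

{\em Step 3: property (2).}
Let $R\ge1$, and choose $x$ such that $\nu(R)$ vertices $y$ satisfy
$\rho(x,y)\le R$. Their weights lie in $[\phi(x)/R,R\phi(x)]$, which is
covered by at most $2\log_2R+1\le2R$ intervals of the form $[s,2s]$. So some
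set $S$ of at least $\nu(R)/(2R)$ of these vertices has all of its weights
in one such interval. For $y\in S$ we have $\ell(x,y)\le2Rs$, and hence
$\rho(y,y')\le4R$ for all $y,y'\in S$.

Apply \eqref{eq:upper} with $\Omega=S\times S$, and with $4R$ in place of
$R$. The endpoints of the random path are independent and uniform on $S$, so
$E\ge c$ by Proposition~\ref{prop:energy}(1). We conclude that, for a
constant $C_1$,
\[
\nu(R)^2\le C_1R^{p+3}\nu(16R)\qquad\text{for all }R\ge1 .
\]
Since $\Theta$ is finite, $t:=\sup_{R\ge1}\nu(R)/R^{p+3}$ is finite.
Dividing the last inequality by $R^{2p+6}$ gives $t^2\le C_116^{p+3}t$. So
$t\le C_116^{p+3}$, which proves (2).

{\em Step 4: property (3).}
Apply \eqref{eq:upper} with $\Omega=\{(x,y)\}$, $s=\phi(x)$ and
$R=\rho(x,y)$. By Proposition~\ref{prop:energy}(2) and Step~3,
$\kappa(x,y)^{(p-1)/2}$ is at most a constant multiple of $R^{2p+4}$.
\end{proof}

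Fix a weight as in Proposition~\ref{prop:weight}. Define a metric $d$ on
$\Theta$ by $d(x,y)=\ell(x,y)$ for $x\ne y$. Balls and Lipschitz constants
will now refer to $d$, and $\|\cdot\|$ denotes the maximum norm. We next
choose the horizontal positions.

\begin{proposition}\label{prop:horiz}
There are constants $n_0$ and $R_0$, and a map $F:\Theta\to\R^{n_0}$, such
that $\|F(x)-F(y)\|\le d(x,y)^{1/2}$ for all $x,y$, and
\[
\|F(x)-F(y)\|\ge d(x,y)^{1/2}\rho(x,y)^{-1/4}
\qquad\text{whenever }\rho(x,y)\ge R_0 .
\]
\end{proposition}

\begin{proof}
Put $B=42(p+3)$ and $n=\lceil2B\rceil+1$. Choose $b_0\ge8$ such that, for
all $b\ge b_0$,
\begin{equation}\label{eq:b}
C(4b^{41})^{p+3}\le b^B\qquad\text{and}\qquad
2b^{-2}+b^Be^{-b}\le b^{-1}.
\end{equation}
Put $b_k=b_0^{2^k}$, $R_0=b_0^{20}$ and $n_0=100n$. A pair $\{x,y\}$ with
$\rho(x,y)\ge R_0$ has a unique {\em type} $(k,j)$, with $k\ge0$ and
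$j\in\Z$, defined by
\[
b_k^{20}\le\rho(x,y)<b_k^{40},\qquad 2b_k^{\,j}<d(x,y)\le2b_k^{\,j+1}.
\]
Only finitely many types occur. When discussing a type $(k,j)$ we write
$b=b_k$ and $r=b^j$.

{\em Step 1: separating the pairs of one type.}
We claim that, for any map $P:\Theta\to\R^n$, there is a $(1/r)$-Lipschitz
map $f:\Theta\to[0,1]^n$ such that
\begin{equation}\label{eq:sep}
\|(P+f)(x)-(P+f)(y)\|\ge b^{-3}
\qquad\text{for all pairs $\{x,y\}$ of type $(k,j)$.}
\end{equation}

Let $V=\{v:\phi(v)\ge rb^{-40}\}$. Both members of a pair of type $(k,j)$
lie in $V$. Any two points of $V$ in a ball of radius $2br$ have
$\rho\le4b^{41}$. So, by Proposition~\ref{prop:weight}(2) and \eqref{eq:b},
such a ball contains at most $b^B$ points of $V$.

For $v\in V$ and $1\le i\le n$, let $t_{v,i}$ be independent exponential
random variables with mean $1/b$. Define the coordinates of $f$ by
\[
f_i(x)=\max\Bigl\{0,\ \max_{v\in V}
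\bigl(\min\{t_{v,i},1\}-d(x,v)/r\bigr)\Bigr\}.
\]
Each $f_i$ is $(1/r)$-Lipschitz with values in $[0,1]$. The value $f_i(x)$
depends only on the $t_{v,i}$ with $v$ in $U_x:=\{v\in V:d(x,v)\le r\}$.

Let $\{x,y\}$ have type $(k,j)$, and put
$g=\max_{v\in U_x}(t_{v,i}-d(x,v)/r)$. Since $x\in U_x$, we have $g>0$
almost surely. So $f_i(x)=g$ unless $t_{v,i}>1$ for some $v\in U_x$, which
has probability at most $b^Be^{-b}$. For $u>0$, the probability that
$g\le u$ is $\prod_{v\in U_x}(1-\alpha_v)$, where
$\alpha_v=e^{-b(u+d(x,v)/r)}$. Its derivative with respect to $u$ is
\[
b\sum_{v}\alpha_v\prod_{v'\ne v}(1-\alpha_{v'})\ \le\ b,
\]
because the sum is the probability that exactly one of certain independent
events occurs. By \eqref{eq:b}, $f_i(x)$ therefore lies in any given
interval of length $2b^{-3}$ with probability at most $b^{-1}$.

As $d(x,y)>2r$, the sets $U_x$ and $U_y$ are disjoint, and so $f(x)$ and
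$f(y)$ are independent. The $n$ coordinates are also independent. Hence
\eqref{eq:sep} fails for this pair with probability at most $b^{-n}$.

Suppose that another pair of the same type involves one of the same random
variables. Then one of its members is within $2r$ of $x$ or $y$, and the
other is within $2br$ of the first. So there are at most $2b^{2B}$ such
pairs, including $\{x,y\}$ itself. The Lov\'asz local lemma
\cite[Chapter~5]{AS} says that finitely many events of probability at most
$\beta$ can all be avoided, provided that each is independent of a
collection containing all but at most $A$ of them, and $e\beta A\le1$. Here
$e\,b^{-n}\cdot2b^{2B}\le2e/b<1$, and the claim follows.

{\em Step 2: combining the types.}
Divide $\R^{n_0}$ into $100$ blocks $\R^n$, indexed by pairs of residues
modulo $10$. We define
\[
F=\sum_{(k,j)}b_k^{\,j/2-1}f_{k,j},
\]
where the sum is over the types that occur, and the term $(k,j)$ is placed
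in the block $(k\bmod10,\,j\bmod10)$. The maps $f_{k,j}$ are chosen by
Step~1 in order of increasing $k$. In choosing $f_{k,j}$, we take
$b_k^{\,j/2-1}P$ to be the sum of the terms $(k',j')$ in the same block with
$k'<k$.

Fix $x\ne y$ and write $d=d(x,y)$. The term $(k,j)$ contributes at most
\begin{equation}\label{eq:term}
b_k^{-1}\min\{b_k^{\,j/2},\,d\,b_k^{-j/2}\}
\end{equation}
to $\|F(x)-F(y)\|$. Summing two geometric series, we see that the terms with
a given $k$ contribute at most $4d^{1/2}/b_k$. So the terms with $k\ge k_0$
contribute at most $8d^{1/2}/b_{k_0}$. Taking $k_0=0$ gives the upper bound.

Now suppose that $\{x,y\}$ has type $(k,j)$, and consider the corresponding
block of $F(x)-F(y)$. By \eqref{eq:sep}, the sum of the term $(k,j)$ and the
terms with $k'<k$ has norm at least $r^{1/2}b^{-4}$. The remaining terms in
this block are of two kinds. By \eqref{eq:term} and $d\le2br$, the terms
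$(k,j\pm10i)$ with $i\ge1$ contribute at most
\[
\sum_{i\ge1}(b^{-1}+2)\,r^{1/2}b^{-5i}\le3r^{1/2}b^{-5}.
\]
The terms with $k'\ge k+10$ contribute at most
$8(2br)^{1/2}b^{-1024}\le r^{1/2}b^{-5}$. Since $b\ge8$, $r\ge d/(2b)$ and
$b^{20}\le\rho(x,y)$, we conclude that
\[
\|F(x)-F(y)\|\ge\tfrac12r^{1/2}b^{-4}\ge d^{1/2}b^{-5}
\ge d^{1/2}\rho(x,y)^{-1/4}.
\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm:global}}
Suppose that $\Lambda$ has hyperbolic fillings. We may assume that it is
infinite. For $\Theta$, $\phi$ and $F$ as above, define a map into the upper
half-space model of $\HH^{n_0+1}$ by $\Phi(x)=(F(x),\phi(x)^{1/2})$. Writing
$|\cdot|$ for the Euclidean norm, we have
\begin{equation}\label{eq:cosh}
\cosh d_{\HH}(\Phi(x),\Phi(y))=
\frac{|F(x)-F(y)|^2+\phi(x)+\phi(y)}{2\,(\phi(x)\phi(y))^{1/2}} .
\end{equation}
If $x$ and $y$ are adjacent, then
$|F(x)-F(y)|^2\le n_0\,d(x,y)\le n_0(\phi(x)+\phi(y))$. So \eqref{eq:cosh}
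is bounded by a constant, by Proposition~\ref{prop:weight}(1).

Conversely, suppose that \eqref{eq:cosh} is at most $T$, and that
$\phi(x)\le\phi(y)$. Then $\phi(y)\le4T^2\phi(x)$, and so
$|F(x)-F(y)|^2\le4T^2\phi(x)$. If $\rho(x,y)\ge R_0$, then
Proposition~\ref{prop:horiz} gives
$|F(x)-F(y)|^2\ge\phi(x)\rho(x,y)^{1/2}$. Hence in any case
$\rho(x,y)\le\max\{R_0,16T^4\}$. By Proposition~\ref{prop:weight}(3) and
(G2), the distance from $x$ to $y$ in $\Lambda$ is bounded in terms of $T$.

None of these bounds depends on $\Theta$. Apply the construction to the
balls of radius $1,2,\dots$ about a vertex $x_0$ of $\Lambda$, and compose
the resulting maps with isometries so that they agree at $x_0$. The images
of each vertex then stay in a compact set. So a subsequence of the maps
converges at every vertex, and its limit is a coarse embedding of $\Lambda$
in $\HH^{n_0+1}$.

For the other implication, let $f:\Lambda\to\HH^n$ be a coarse embedding,
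and put $\kappa(x,y)=d_{\HH}(f(x),f(y))$. Then (G2) holds by definition. A
ball of radius $k$ in $\HH^n$ is covered by exponentially many balls of
radius $1$. The preimages of these have bounded diameter, and hence bounded
cardinality, so (G1) holds. The image under $f$ of a closed path is a
filling of that path.
\end{proofof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Consequences for groups}
\label{sec:groups}

\begin{proofof}{Corollary~\ref{cor:same}}
For each $n\ge2$ there is a cocompact lattice in the isometry group of
$\HH^n$~\cite{Borel}. It is word-hyperbolic and quasi-isometric to $\HH^n$.
So, by Theorem~\ref{thm:main}, a group with growing context-sensitive word
problem embeds coarsely in a word-hyperbolic group, and we may compose
embeddings. Conversely, a word-hyperbolic group has a Dehn's algorithm, and
hence growing context-sensitive word problem~\cite{HRS}.
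\end{proofof}

\begin{proofof}{Corollary~\ref{cor:props}}
Word-hyperbolic groups have finite asymptotic dimension~\cite{Roe}, and a
space has asymptotic dimension at most that of any space in which it embeds
coarsely. This gives (1). A group of finite asymptotic dimension has Yu's
property~A~\cite{HR}. It is therefore exact~\cite{Ozawa} and embeds coarsely
in Hilbert space, which implies the coarse Baum--Connes and Novikov
conjectures~\cite{Yu,STY}. This gives (2).

For (3), we use the gauge \eqref{eq:gauge} and the exponent $q$ of
Section~\ref{sec:random}. Let $\mathcal B$ be the quotient of the space of
real $\ell^q$ $1$-chains on the Cayley graph by the closure of the finitely
supported cycles. As a quotient of an $\ell^q$ space with $1<q<\infty$, it
is uniformly convex, and $G$ acts on it by linear isometries. Let
$\beta(g)\in\mathcal B$ be the class of any path from $1$ to $g$. Then
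$\beta(gh)=\beta(g)+g\beta(h)$, so $g\cdot v=gv+\beta(g)$ defines an affine
isometric action.

For $g\ne1$, the norm of $\beta(g)$ is the infimum of $\|f\|_q$ over the
finitely supported unit flows $f$ from $1$ to $g$. Decomposing such a flow
into directed simple paths and cycles gives a random path from $1$ to $g$
that uses each edge $e$ with probability at most $|f(e)|$. It visits $z$
with probability at most $\sum_{e\ni z}|f(e)|$, so its energy is at most
$2D^{q-1}\|f\|_q^q$. By Proposition~\ref{prop:energy}(2), $\|\beta(g)\|^q$
is at least a positive constant times $\kappa(1,g)^{1/2}$. By (G1), the
action is metrically proper.
\end{proofof}

Theorem~\ref{thm:main} rules out Cannon's algorithms without any appeal to
commuting elements. Hume and Sisto~\cite{HS} show that a group of
exponential growth and linear divergence does not embed coarsely in a
word-hyperbolic group. This applies to $F_2\times\Z$, and also to all
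cocompact lattices in higher rank semisimple Lie groups. They prove the same
for $C'(1/6)$ groups with exponentially many relators. Tessera~\cite{Tessera}
proves it for all amenable groups that are not virtually nilpotent. So none
of these groups has growing context-sensitive word problem. By
Corollary~\ref{cor:props}, neither does any group of infinite asymptotic
dimension.

We finish with the limits of Theorem~\ref{thm:main}. The group $\Z^2$ has a
Cannon's algorithm~\cite{GS}, so the coarse embedding in a word-hyperbolic
group cannot in general be chosen to be a homomorphism or a quasi-isometric
embedding.

Nor can any quasi-isometry invariant characterise our class of groups, as a
standard counting argument shows. The construction of Rips~\cite{Rips} gives
a word-hyperbolic group $\Gamma$, with an aspherical presentation on three
generators and four relators, and a finitely generated normal subgroup $H$
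with $\Gamma/H\cong\Z$. The group $H$ has a Cannon's algorithm~\cite{GS}. If
$H_2(H;\F_2)$ were finite-dimensional, then the Wang sequence would give
$\Gamma$ Euler characteristic $0$, whereas it has Euler characteristic $2$.
So $H^2(H;\F_2)$ is uncountable. A finitely generated group has only
countably many homomorphisms to $H$, so the central extensions of $H$ by
$\Z/2\Z$ fall into uncountably many isomorphism classes. They are all
quasi-isometric to $H$, and only countably many of them have soluble word
problem. On the other hand, by Corollary~\ref{cor:same}, any property that
is inherited under coarse embeddings holds for all groups with growing
context-sensitive word problem if and only if it holds for all
word-hyperbolic groups.

\end{document}
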